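# The maximum-average subtensor problem: frozen cores and the sharp threshold for stable algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Maximum-Average Subtensor ($p$-MAS) problem: find a subtensor of side $k$ with large average in a Gaussian tensor of order $p$ and side $N$, for $1\ll k\ll N$. Erba, Kupferschmid, Pérez Ortiz and Zdeborová [1] found that a greedy algorithm reaches a value $a_{\rm IGP}$ inside the equilibrium frozen phase, and that none of their landscape probes changes at that value. The greedy algorithm is known to be optimal among online algorithms [5]. We prove that $a_{\rm IGP}$ is the value above which *every* subtensor contains a frozen core, and that no noise-stable algorithm can find such a core. Hence, for every $p\ge2$, polynomials of degree $o(k\log(N/k))$ exceed $a_{\rm IGP}$ with vanishing probability. The degree bound is optimal. The value is optimal too, once $k$ exceeds a power of $\log(N/k)$. We also prove the equilibrium entropy predicted in [1] and locate the freezing of typical subtensors at the predicted value.

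## 1 Introduction

A long-standing proposal from statistical physics is that random search problems become hard when their solutions freeze, that is, when they contain variables that local rearrangements cannot change [7,8]. Freezing of *typical* solutions is not enough, because algorithms can find atypical ones. A refined conjecture therefore places the barrier where *all* solutions freeze [9,10]. This is difficult to test. One must locate the last unfrozen solutions, show that frozen ones are out of reach, and find an algorithm that works up to that point.

The $p$-MAS problem is a good place to try, since its thresholds are explicit. Building on the matrix case [2,3,4], the replica analysis of [1] predicts that typical subtensors freeze at the rescaled average $a_{\rm freezing}=2/\sqrt p$, and that subtensors exist up to $a_{\max}=2$. The Incremental Greedy Procedure (IGP) of [3] reaches the intermediate value
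$$a_{\rm IGP}=\frac{4\sqrt p}{p+1}.$$
The Franz–Parisi analysis of [1] shows nothing special at this value, and its Overlap Gap Property (OGP) bounds lie strictly above it.

In this paper we carry out all three steps for stable algorithms. The results hold for every fixed $p\geq 2$, for both symmetric and non-symmetric tensors.

- **Freezing transitions.** Typical subtensors acquire a frozen core at $a_{\rm freezing}$ (Theorem 1). All subtensors do so at $a_{\rm IGP}$ (Theorem 2).
- **Hardness.** Call an algorithm stable if its output barely changes under noise of some strength $\varepsilon\gg1/(k\log(N/k))$. Our main result is that stable algorithms find frozen subtensors with vanishing probability (Theorem 6). Thus neither they nor polynomials of degree $o(k\log(N/k))$ can exceed $a_{\rm IGP}$ (Corollary 7).
- **Sharpness.** Every $a<a_{\rm IGP}$ is reached by a stable algorithm, and by a polynomial of degree $\log^A(N/k)$, provided $k\ge\log^A(N/k)$ for a constant $A=A(a,p)$ (Theorem 3). Any degree $\gg k\log(N/k)$ suffices to reach $a_{\max}$ (Proposition 8).

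| Threshold | Value | Landscape above it | Algorithms above it |
|---|---|---|---|
| $a_{\rm freezing}$ | $2/\sqrt p$ | typical subtensors are frozen | stable sampling fails |
| $a_{\rm IGP}$ | $4\sqrt p/(p+1)$ | all subtensors are frozen | stable search fails |
| $a_{\max}$ | $2$ | no subtensors exist | all search fails |

*Table 1. Thresholds in the normalization (1), which is common to both versions of the problem.*

**Earlier work: hardness in the $p$-MAS problem.** Bhamidi, Gamarnik and Gong [5] proved, through a branching OGP, that $a_{\rm IGP}$ is optimal among online algorithms. These commit to indices while the tensor is gradually revealed, so their theorem does not cover algorithms that read the whole tensor first. For stable algorithms at fixed $p$, the available obstructions were the OGPs of [1,3]. For $p=2$ these start at $10/(3\sqrt3)\approx1.925$, whereas $a_{\rm IGP}\approx1.886$. Hegade and Kızıldağ [6] obtained $a_{\max}$ for large $p$, and a multi-OGP above any fixed fraction of $a_{\max}$ once $p$ is large enough. The value achieved by IGP on tensors was proved in [5,6], in the widest case for $k=N^{o(1)}$.

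**Earlier work: rigid solutions in other models.** The branching OGP of Huang and Sellke [11] gives sharp thresholds for Lipschitz algorithms in spin glasses. It needs overlap concentration, which low-degree polynomials may lack. Sellke [12] reached the sharp threshold for constant degree in pure spherical spin glasses, using the fact that all critical points above it are wells. Our plan of first locating a rigid structure follows his, but we obtain the optimal degree and need no reduction to Lipschitz algorithms. Huang and Sellke [13] proved hardness, up to degree $o(N)$, of finding gapped local optima in the Sherrington–Kirkpatrick model. We use their method for keeping an algorithm successful and stable along a long chain of instances. Our first-moment estimate adapts Wein's ladder construction [14]. In the binary perceptron, stable algorithms are known to find isolated solutions with probability at most about $0.843$ [15].

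**Organization of the manuscript.** Section 2 defines the model, cores and algorithms. Section 3 gives the phase diagram, Section 4 the matching algorithm, and Section 5 the hardness results. Proofs are in the appendices.

## 2 The $p$-MAS problem and its frozen cores

### 2.1 Preliminary definitions

We describe subtensors as subsets of a set $\Lambda$ of sites.

- *Symmetric case.* Here $\Lambda=\{1,\dots,N\}$ forms a single species. An entry is a set of $p$ sites, and a configuration is a set of $n=k$ sites. It contains $V=\binom kp$ entries.
- *Non-symmetric case.* Here $\Lambda$ consists of $p$ species of $N$ sites each. An entry has one site per species, and a configuration has $k$ sites per species. Thus $n=pk$ and $V=k^p$.

Each entry $e$ carries an independent standard Gaussian $J_e$. Let $\Omega$ be the set of configurations, and call any subset of a configuration a *part*. Put
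$$\ell=\log(N/k),\qquad L=n\ell .$$
All limits are $k\to\infty$ and $\ell\to\infty$, with no relation between them unless stated. Inequalities are claimed for $k$ and $\ell$ large enough. This also covers the order of limits used in [1], namely $k=mN$ with $N\to\infty$ and then $m\to0$. We use $n=o(L)$ throughout, and "w.h.p." means with probability tending to one.

For a part $W$, define
$$\xi(W)=\frac{\#\{e\subseteq W\}}{V},\qquad a(W)=\sqrt{\frac{2}{VL}}\sum_{e\subseteq W}J_e. \tag{1}$$
Then $a(W)$ has variance $2\xi(W)/L$. For a configuration, $a$ agrees to leading order with the subtensor-average density of [1] in the symmetric case, and is $\sqrt{(p-1)!}$ times that density in the non-symmetric case. We write $\Omega_a=\{S\in\Omega:a(S)\ge a\}$.

In both cases $\xi(W)\le(|W|/n)^p$, by direct computation or by the AM–GM inequality. Since $|\Lambda|/n=N/k$, the usual binomial bounds give
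$$|\Omega|\ge e^L,\qquad \#\{B\subseteq\Lambda:|B|\le b\}\le e^{b\ell+n}\quad(0\le b\le n). \tag{2}$$
A union bound over parts, each with tail at most $2e^{-9L/4}$, shows that with probability at least $1-e^{-L}$,
$$|a(W)|\le3\sqrt{\xi(W)}\quad\text{for every part }W. \tag{3}$$

### 2.2 Observables

For $i\in W$, let $d_i(W)$ count the entries of $W$ that contain $i$. It is at most $d_*=pV/n$. The *local field* is the normalized slice sum
$$h_i(W)=d_i(W)^{-1/2}\sum_{e:\ i\in e\subseteq W}J_e .$$
For a fixed part, the best $k$ outside sites have fields close to $\sqrt{2\ell}$. A core is a macroscopic part all of whose members beat this value.

**Definition.** Let $\eta\in(0,1)$. An *$\eta$-core* is a part $W$ with $\xi(W)\ge\eta$ and $h_i(W)>(1+\eta)\sqrt{2\ell}$ for every $i\in W$. A configuration is *$\eta$-frozen* if it contains an $\eta$-core.

This is an analogue of the whitening cores of constraint satisfaction problems [8,9]. Removing a site changes $a$ by
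$$a(W)-a(W\setminus\{i\})=\frac{2\sqrt p}{n}\sqrt{\frac{d_i(W)}{d_*}}\;\frac{h_i(W)}{\sqrt{2\ell}}. \tag{4}$$
Summed over $i\in W$, the left side equals $p\,a(W)$. Also $\sum_i\sqrt{d_i/d_*}\ge\sum_i d_i/d_*=n\xi(W)$. Every core therefore satisfies
$$a(W)\ge\frac{2}{\sqrt p}\,\xi(W). \tag{5}$$

### 2.3 Stable and low-degree algorithms

An *algorithm* is a square-integrable map $f(J,\omega)\in\mathbb R^\Lambda$, where $\omega$ is an independent random seed. It *$\gamma$-finds* a configuration $S$ if $\|f-\mathbf 1_S\|^2\le\gamma n$. An algorithm that outputs a configuration is identified with its indicator vector.

Let $J^\varepsilon=(1-\varepsilon)J+\sqrt{1-(1-\varepsilon)^2}\,J'$, with $J'$ an independent copy of $J$, and define
$$I_f(\varepsilon)=\frac1n\,\mathbb E\|f(J,\omega)-f(J^\varepsilon,\omega)\|^2 .$$
We call $f$ *stable* if $I_f(\varepsilon)\to0$ for some sequence $\varepsilon\in(0,1]$ with $\varepsilon L\to\infty$. Its running time is unrestricted.

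If $f_j$ is the Hermite component of $f$ of degree $j$, then $I_f(\varepsilon)=\frac2n\sum_j[1-(1-\varepsilon)^j]\,\mathbb E\|f_j\|^2$. So $I_f$ is nondecreasing, and we have the standard bounds (see e.g. [16])
$$I_f(\varepsilon)\le\frac{2\varepsilon D}{n}\,\mathbb E\|f\|^2\ \ \text{if }\deg f\le D,\qquad \mathbb E\Big\|f-\sum_{j\le1/\varepsilon}f_j\Big\|^2\le nI_f(\varepsilon). \tag{6}$$
In particular, polynomials of degree $o(L)$ with $\mathbb E\|f\|^2=O(n)$ are stable.

## 3 The phase diagram of the $p$-MAS problem

### 3.1 Freezing of typical subtensors

**Theorem 1.**

1. For $0<a<2$, $L^{-1}\log|\Omega_a|\to1-a^2/4$ in probability. For $a>2$, $\Omega_a$ is empty w.h.p.
2. For $0<a<2/\sqrt p$ and any fixed $\eta$, a uniform element of $\Omega_a$ is w.h.p. not $\eta$-frozen.
3. For $2/\sqrt p<a<2$ there is $\eta>0$ such that, for every $y>0$, a uniform element of $\Omega_a$ w.h.p. contains an $\eta$-core of at least $(1-y)n$ sites.

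The proof is in Appendix A. The entropy and both thresholds are those predicted in [1]. We need neither the replica method nor the tensor-symmetric ansatz assumed there.

### 3.2 Freezing of all subtensors

**Theorem 2.**

1. For $a>a_{\rm IGP}$ there is $\eta>0$ such that, with probability at least $1-e^{-L}$, every element of $\Omega_a$ is $\eta$-frozen.
2. For $a<a_{\rm IGP}$ and any fixed $\eta$, w.h.p. some element of $\Omega_a$ is not $\eta$-frozen.

The idea of the first part is to run IGP backwards. An unfrozen configuration can be dismantled one site at a time, always removing a site whose field is at most about $\sqrt{2\ell}$. By (4), its value is then at most about
$$2\sqrt p\int_0^1x^{(p-1)/2}\,dx=a_{\rm IGP}.$$
Appendix B gives the proof. The second part follows from Theorem 3.

## 4 The performance of a stable greedy algorithm

We use a batched version of IGP with a fixed number $K$ of rounds. In each species, take $K$ disjoint pools of $N'=\lfloor N/K\rfloor$ sites. Write $k=k_1+\dots+k_K$ with $|k_r-k/K|<1$.

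**Batched IGP.**

1. Let $S_1$ consist of $k_1$ fixed sites from the first pool of each species.
2. For $r=2,\dots,K$, compute $g_i=h_i(S_{r-1}\cup\{i\})$ for every $i$ in the $r$-th pools. Form $S_r$ by adding the $k_r$ sites of each species with the largest $g_i$.
3. Output $S_K$.

**Theorem 3.** Fix $a<a_{\rm IGP}$ and $\eta\in(0,1)$. For every large enough constant $K$:

1. W.h.p., $S_K$ belongs to $\Omega_a$ and is not $\eta$-frozen.
2. If $k\ge\ell^A$ with $A=2^K$, the algorithm is stable. Moreover, a polynomial $f$ of degree at most $\ell^A=o(L)$, with $\mathbb E\|f\|^2\le n$, $\gamma$-finds $S_K$ w.h.p. for every fixed $\gamma>0$.

The proof is in Appendix D. The computation of the value follows [3,5,6]. The new points are stability and the absence of cores.

## 5 Overlap gap property for cores and algorithmic hardness

### 5.1 Motivation

The usual OGP argument forbids a range of distances between good configurations. The known gaps of this kind open strictly above $a_{\rm IGP}$, so we look for a gap between cores instead. This creates a difficulty. A configuration can contain many cores, and it might travel far by keeping one core while exchanging another. We deal with this by splitting the configurations into a bounded number of classes, within which such travel is impossible.

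### 5.2 The gap and the coloring

We need a notion of core that survives a small perturbation of the disorder. Fix $\eta$, put $\rho=\eta^2/(2p)$, and let $y\in(0,\rho)$. For $B\subseteq W$ write $h(B,W)=\sum_{i\in B}h_i(W)$. A *weak core* is a part $W$ with $\xi(W)\ge\eta$ such that
$$h(B,W)\ge(1+\eta/2)\sqrt{2\ell}\,|B|\quad\text{for all }B\subseteq W\text{ with }|B|\ge yn. \tag{7}$$
Call $U\subseteq\Lambda$ *closed* if no weak core $W$ has $yn\le|W\setminus U|\le\rho n$.

**Proposition 4.** Let $M=\lceil9/(\eta y)\rceil$. With probability at least $1-e^{-L}$, every configuration is contained in a closed set of at most $Mn$ sites.

The next statement holds for every realization of the disorder. Put $R=\lceil4/\rho\rceil$ and $\delta=\rho/(4R)$.

**Lemma 5.** Suppose $y\le\rho/(2R)$. There is a coloring $\chi:\Omega\to\{0,\dots,R-1\}$, determined by the family of weak cores, with the following property. Let $S_0,\dots,S_T$ have the same color and satisfy $|S_t\setminus S_{t-1}|\le\delta n$ for all $t$. If $U\supseteq S_0$ is closed, then every weak core $W\subseteq S_T$ has $|W\setminus U|<yn$.

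Both are proved in Appendix C. Together they confine the cores along a one-colored path, however long, to a family of entropy at most $yL+O(n)$. The constant $y$ can be taken as small as we wish.

### 5.3 The threshold for stable algorithms

**Theorem 6.** For every $p\ge2$ and $\eta\in(0,1)$ there are $\gamma,c,C>0$ such that the following holds once $k$ and $\ell$ exceed a constant depending only on $p$ and $\eta$. For every algorithm $f$ and every $\varepsilon\in(0,1]$,
$$\mathbb P\big(f\ \gamma\text{-finds an }\eta\text{-frozen configuration}\big)\le C\Big(\sqrt{I_f(\varepsilon)}+e^{-c\varepsilon L}\Big). \tag{8}$$

The proof, in Appendix E, splits $J$ into a main component $X$ and a small independent component $Z$. A core found by the algorithm is a weak core of $X$, and it also owes a fixed share of its value to $Z$. We keep $X$ fixed and slowly resample $Z$. With probability $e^{-o(L)}$, a successful stable algorithm follows a one-colored path throughout. Its final core then lies in a small family that was fixed before the resampling. Such a family contains a set of large value for the fresh $Z$ only with probability $e^{-\Omega(L)}$, a contradiction.

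**Corollary 7.** For every $a>a_{\rm IGP}$ there is $\gamma>0$ such that:

1. A stable algorithm $\gamma$-finds an element of $\Omega_a$ with probability $o(1)$.
2. A polynomial of degree $1\le D\le L/2$ with $\mathbb E\|f\|^2\le C_0n$ does so with probability at most $C'\sqrt{(D/L)\log(L/D)}$, where $C'=C'(p,a,C_0)$.

*Proof.* Combine Theorems 2 and 6. For the second part, use (6) and take $\varepsilon=\log(L/D)/(2cL)$. ∎

Theorem 6 applies at every value of the average, so it also concerns sampling. For $2/\sqrt p<a<2$, the $\eta$-frozen configurations have mass $1-o(1)$ under the uniform law on $\Omega_a$, by Theorem 1. They have mass $o(1)$ under the output law of any stable algorithm. The expected total variation distance between the two laws therefore tends to one. See [17] for a similar consequence of shattering in spherical spin glasses.

### 5.4 A comment on the degree

The scale $L$ in Corollary 7 cannot be improved.

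**Proposition 8.** If $a<2$ and $D/L\to\infty$, there is a randomized polynomial $f$ of degree at most $D$, with $\mathbb E\|f\|^2\le n$, that $\gamma$-finds an element of $\Omega_a$ w.h.p. for every fixed $\gamma>0$.

The proof is in Appendix F. For example, take $k=N^{\kappa}$ with $0<\kappa<1$. The required degree is then at most polylogarithmic in $N$ below $a_{\rm IGP}$, and jumps to the scale $k\log N$ on the whole interval $(a_{\rm IGP},2)$.

## 6 Conclusion

We have shown that IGP can enter the equilibrium frozen phase because subtensors without a core survive there, and that it stops where the last of them disappear. For stable and low-degree algorithms, the freezing of all solutions is the exact algorithmic threshold of this problem.

Our lower bound concerns these classes. The conjecture of [5], that no polynomial-time algorithm exceeds $a_{\rm IGP}$, remains open. When $k$ is at most a fixed power of $\log N$, our lower bound still holds, but we have not shown that a stable algorithm attains it. It would also be interesting to find the best value reachable at degree $D=\lambda L$ as a function of $\lambda$.

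## A Equilibrium computation

**Entropy.** We combine the second moment method with concentration, as in [18,6]. By (2) and the Gaussian tail, $\mathbb E|\Omega_a|=e^{L(1-a^2/4)+o(L)}$ for $a>0$. Markov's inequality gives the upper bounds in Theorem 1(1).

Let $0<a<2$. Given $S$, at most $2^ne^{(1-x)L+n}$ configurations $S'$ have $|S\cap S'|=xn$. The correlation of $a(S)$ and $a(S')$ is $\xi(S\cap S')\le x^2$. Hence
$$\mathbb P(S,S'\in\Omega_a)\le\mathbb P\big(a(S)+a(S')\ge2a\big)\le\exp\Big(-\frac{a^2L}{2(1+x^2)}\Big).$$
It follows that
$$\frac1L\log\frac{\mathbb E|\Omega_a|^2}{(\mathbb E|\Omega_a|)^2}\le\max_{0\le x\le1}\Big[\frac{a^2}{2}\frac{x^2}{1+x^2}-x\Big]+o(1)=o(1),$$
because $a^2/2\le2$ and $2x\le1+x^2$. By Paley–Zygmund, the event $\mathcal E=\{|\Omega_a|\ge\frac12\mathbb E|\Omega_a|\}$ has probability $e^{-o(L)}$.

Gaussian concentration [19] gives $\mathbb P(\mathcal E)\,\mathbb P(\operatorname{dist}(J,\mathcal E)\ge t)\le e^{-t^2/4}$. Each $a(S)$ is $\sqrt{2/L}$-Lipschitz in $J$. Taking $t=\theta\sqrt{L/2}$ shows that $|\Omega_{a-\theta}|\ge\frac12\mathbb E|\Omega_a|$ w.h.p. Since $a<2$ and $\theta>0$ are arbitrary, part 1 follows.

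**Typical subtensors are homogeneous.** This step is the planting argument of [20]. For $W\subseteq S$, the variable $a(W)-\xi(W)a(S)$ is independent of $a(S)$ and has variance at most $2/L$. Call $S\in\Omega_a$ exceptional if $a(S)>a+\theta$, or if one of these $2^n$ variables exceeds $\theta$ in absolute value. The expected number of exceptional $S$ is at most $e^{-cL}\mathbb E|\Omega_a|$ for some $c=c(a,\theta)>0$. By Markov's inequality and part 1, a uniform $S\in\Omega_a$ satisfies w.h.p.
$$|a(W)-a\,\xi(W)|\le2\theta\quad\text{for all }W\subseteq S. \tag{9}$$
If $a<2/\sqrt p$ and $2\theta<\eta(2/\sqrt p-a)$, then (9) and (5) exclude an $\eta$-core. This proves part 2.

For part 3, choose $\eta<1/2$ with $a>(1+\eta)2/\sqrt p$. It suffices to treat $y<1/(2p)$ so small that
$$a\,[1-(1-y)^p]>(1+\eta)\,2\sqrt p\;y .$$
Starting from $S$, repeatedly remove a site whose current field is at most $(1+\eta)\sqrt{2\ell}$. Suppose that $\lceil yn\rceil$ removals are possible, leaving $W$. By (4), $a(S)-a(W)\le(1+\eta)2\sqrt p\,y+o(1)$. By (9) and $\xi(W)\le(1-y)^p$, the same difference is at least $a[1-(1-y)^p]-4\theta$. This is a contradiction for small $\theta$.

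The process therefore stops after fewer than $yn$ removals. Each lowers $\xi$ by at most $p/n$, so the remainder has $\xi\ge1-py>\eta$ and is an $\eta$-core. ∎

## B Dismantling an unfrozen subtensor

Assume (3), and let $S$ be a configuration that is not $\eta$-frozen. As long as the current part has $\xi\ge\eta$, it is not a core, so we can remove a site with field at most $(1+\eta)\sqrt{2\ell}$. We reach a part with $\xi<\eta$, whose value is at most $3\sqrt\eta$. Remove its sites in any order.

Let $W_j$ be the part with $j$ sites in this sequence, and let $d_j$ be the degree in $W_j$ of the site removed from it. By (4),
$$a(S)\le3\sqrt\eta+(1+\eta)\frac{2\sqrt p}{n}\sum_{j=1}^n\sqrt{d_j/d_*}.$$

Put $m_j=V[(j/n)^p-((j-1)/n)^p]$. This sequence is positive and increasing, and $m_j\le d_*(j/n)^{p-1}$. For every $u$,
$$\sum_{j\le u}d_j=V\xi(W_u)\le\sum_{j\le u}m_j .$$
By concavity, $\sqrt{d_j}\le\sqrt{m_j}+(d_j-m_j)/(2\sqrt{m_j})$. The weights $1/(2\sqrt{m_j})$ are positive and decreasing, and the partial sums of $d_j-m_j$ are nonpositive. Summation by parts thus gives $\sum_j\sqrt{d_j}\le\sum_j\sqrt{m_j}$. Therefore
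$$a(S)\le3\sqrt\eta+(1+\eta)\frac{2\sqrt p}{n}\sum_{j=1}^n(j/n)^{(p-1)/2}=3\sqrt\eta+(1+\eta)a_{\rm IGP}+O(1/n).$$
For small $\eta$ this is below any given $a>a_{\rm IGP}$, which proves Theorem 2(1). ∎

## C The overlap gap for cores

### C.1 One rung of the ladder

Let $W$ be a part with $\xi(W)\ge\eta$. Each species then has at least $\eta k$ sites in $W$. For $i\ne j$ in $W$, the covariance of $h_i(W)$ and $h_j(W)$ is:

- $(p-1)/(|W|-1)$ in the symmetric case;
- $0$ for sites of the same species in the non-symmetric case;
- $(ww')^{-1/2}$ for sites of different species having $w$ and $w'$ sites in $W$.

Each is at most $p/(\eta n)$. Hence
$$\operatorname{Var}h(B,W)\le|B|\Big(1+\frac{p|B|}{\eta n}\Big). \tag{10}$$

Call a part $W$ *admissible for* $U\subseteq\Lambda$ if $\xi(W)\ge\eta$ and $b=|W\setminus U|$ lies in $[yn,\rho n]$. For such $W$, let $E(U,W)$ be the event
$$h(W\setminus U,W)\ge(1+\eta/2)\sqrt{2\ell}\,b .$$
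It depends only on entries contained in $W$ and not contained in $U$. Since $p\rho/\eta=\eta/2$, (10) gives $\mathbb P(E(U,W))\le e^{-(1+\eta/2)b\ell}$.

If $|U|\le Mn$, then by (2) at most $2^{Mn}e^{b\ell+n}$ parts have a given value of $b$. Summing over $b\geq yn$,
$$\sum_{W\text{ admissible for }U}\mathbb P(E(U,W))\le e^{-\eta yL/2+O(n)}\le e^{-\eta yL/3}. \tag{11}$$

### C.2 Proof of Proposition 4

Start from a configuration $U_0$. While $U_{j-1}$ is not closed, choose a weak core $W_j$ admissible for it, and put $U_j=U_{j-1}\cup W_j$. By (7), the event $E(U_{j-1},W_j)$ holds. For $j<M$ we have $|U_j|\le(1+j\rho)n\le Mn$.

For a fixed sequence $(U_0,W_1,\dots,W_M)$, the $j$-th event depends only on entries contained in $U_j$ and not in $U_{j-1}$. These sets of entries are disjoint, so the events are independent. Sum over $W_M,\dots,W_1$ in turn using (11), and then over $U_0$. The expected number of sequences for which all $M$ events hold is at most
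$$e^{L+n}e^{-M\eta yL/3}\le e^{-L}.$$
When there is none, the process stops in fewer than $M$ steps from every starting configuration. ∎

### C.3 Proof of Lemma 5

For a configuration $S$, choose weak cores $W_1,W_2,\dots$ one after another, for as long as possible, subject to
$$|W_j\setminus S|\le j\delta n,\qquad|W_j\setminus(W_1\cup\dots\cup W_{j-1})|>\rho n/2 .$$
Break ties by a fixed order. For $j\le R$ we have $j\delta\le\rho/4$, so $W_j$ covers more than $\rho n/4$ new sites of $S$. Since $R\rho/4\ge1$, fewer than $R$ cores are chosen. Let $\chi(S)$ be their number and $Q(S)$ their union. Because the process has stopped, every weak core $W$ satisfies
$$|W\setminus S|\le(\chi(S)+1)\delta n\ \Longrightarrow\ |W\setminus Q(S)|\le\rho n/2 . \tag{12}$$

Now take $S_0,\dots,S_T$ of common color $\chi$, and a closed set $U\supseteq S_0$. We show by induction that
$$|Q(S_t)\setminus U|\le\rho n/2 . \tag{13}$$
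It suffices to show that each core $W$ chosen for $S_t$ has $|W\setminus U|\le\rho n$. Closedness then improves this to $|W\setminus U|<yn$, and $Ry\le\rho/2$ gives (13).

For $t=0$ we have $|W\setminus U|\le|W\setminus S_0|\le\rho n/4$. For $t\ge1$,
$$|W\setminus S_{t-1}|\le|W\setminus S_t|+|S_t\setminus S_{t-1}|\le(\chi+1)\delta n .$$
Since $S_{t-1}$ also has color $\chi$, (12) gives $|W\setminus Q(S_{t-1})|\le\rho n/2$. With (13) at time $t-1$, we get $|W\setminus U|\le\rho n$, completing the induction.

Finally, let $W\subseteq S_T$ be any weak core. By (12) and (13), $|W\setminus U|\le\rho n$. Closedness gives $|W\setminus U|<yn$. ∎

## D Asymptotics of the batched IGP algorithm

**Value.** Given the earlier rounds, the fields $g_i$ of round $r$ are independent standard Gaussians, since they use disjoint sets of unread entries. For fixed $\theta\in(0,1)$, the number of them above $(1-\theta)\sqrt{2\ell}$ in a pool is binomial with mean $\gg k$. So w.h.p. every selected field exceeds this value.

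The degrees in round $r$ are $(1+o(1))\,d_*((r-1)/K)^{p-1}$. The remaining entries of $S_K$ have at least two sites in their latest batch and are never read. Their contribution to $a(S_K)$ is conditionally centered Gaussian with variance at most $2/L$. Converting fields to values as in (4), w.h.p.
$$a(S_K)\ge(1-\theta)\frac{2\sqrt p}{K}\sum_{r=1}^{K-1}(r/K)^{(p-1)/2}-o(1).$$
This exceeds $a$ for large $K$ and small $\theta$.

**Absence of cores.** Take $y=\rho/2$ and $K\ge3/\rho$, so that each batch has at most $\rho n/2$ sites. Put $S_0=\emptyset$. If $W\subseteq S_K$ is an $\eta$-core, then $|W\setminus S_r|$ decreases from $|W|\ge\eta n\ge\rho n$ to zero, in steps of at most $\rho n/2$. So for some $r$, the part $W$ is admissible for $S_r$, the set $W\setminus S_r$ lies in pools later than $r$, and $E(S_r,W)$ holds.

Events of this form involve only entries that meet the later pools, and those entries are independent of $S_r$. Conditioning on $S_r$ and using (11), the total probability is at most $Ke^{-\eta\rho L/6}$.

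**Stability.** Here constants $C$ depend only on $K$ and $p$. Let $S_r'$ be the sets produced from $J^\varepsilon$, and put $\Delta_r=\mathbb E|S_r\triangle S_r'|/n$. Then $\Delta_1=0$.

Condition on the first $r-1$ rounds of both runs. Within one pool, the pairs $(g_i,g_i')$ are i.i.d. pairs of jointly Gaussian standard variables. Each site of $S_{r-1}$ lies in a fraction at most $C/n$ of the entries defining $g_i$. The correlation $q\in[0,1]$ of a pair therefore satisfies
$$1-q\le\varepsilon+C\,|S_{r-1}\triangle S'_{r-1}|/n .$$

Choose $t$ with $N'\,\mathbb P(g_i>t)=k_r$. Gaussian tail bounds give $t\le C\sqrt\ell$ and $N'e^{-t^2/2}\le Ctk_r$. The selected set and $\{i:g_i>t\}$ are nested, so they differ in at most $\sqrt{k_r}$ sites on average. The same holds for the second run.

For independent standard Gaussians $g,\tilde g$, Rice's formula says that $\varphi\mapsto g\cos\varphi+\tilde g\sin\varphi$ crosses level $t$ at expected rate $e^{-t^2/2}/\pi$. Hence
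$$\mathbb P(\text{exactly one of }g_i,g_i'\text{ exceeds }t)\le\frac{\arccos q}{\pi}\,e^{-t^2/2}\le C\sqrt{\ell(1-q)}\;\frac{k_r}{N'} .$$
Summing over the pools and using Jensen's inequality,
$$\Delta_r\le\Delta_{r-1}+C\sqrt{\ell(\varepsilon+\Delta_{r-1})}+C/\sqrt k .$$

The quantities $u_r=\Delta_r+\varepsilon+1/k$ are at most $4$, so $u_r\le C\sqrt{\ell u_{r-1}}$. Iterating gives $u_K\le C\ell\,u_1^{2/A}$ with $A=2^K$. For $\varepsilon=\ell^{-A}$ and $k\ge\ell^A$, we obtain $\Delta_K\le C/\ell\to0$, while $\varepsilon L\ge\ell\to\infty$. So the algorithm is stable.

Finally, let $f$ be the Hermite truncation of $\mathbf 1_{S_K}$ at degree $\ell^A$. Then $\mathbb E\|f\|^2\le n$, and (6) gives $\mathbb E\|f-\mathbf 1_{S_K}\|^2=o(n)$. Markov's inequality completes the proof of Theorem 3. ∎

## E Stable algorithms do not find cores

We prove Theorem 6. With $\rho,R,\delta$ as in Section 5.2, set
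$$\gamma=\frac\delta5,\qquad\tau=1-\frac\eta8,\qquad\sigma=\sqrt{1-\tau^2},\qquad\alpha=\frac{\sigma\eta}{\sqrt p},\qquad y=\min\Big\{\frac{\rho}{2R},\frac{\alpha^2}{32}\Big\}.$$
These depend only on $p$ and $\eta$. Since $I_f$ is nondecreasing, we may assume $\varepsilon\le\sigma^2$, at the cost of decreasing $c$. Let $P$ be the probability in (8). Superscripts indicate the disorder in which a quantity is evaluated.

### E.1 Splitting the disorder

Write $J=\tau X+\sigma Z$, with $X,Z$ independent standard Gaussian tensors. Then $G=\sigma X-\tau Z$ is standard Gaussian and independent of $(J,\omega)$, and
$$X=\tau J+\sigma G,\qquad Z=\sigma J-\tau G .$$

On the event in (8), choose by a fixed rule depending on $(J,\omega)$ a configuration $S$ found by $f$ and an $\eta$-core $W\subseteq S$. We have $\tau(1+\eta)\ge1+3\eta/4$. Together with (5), this gives, for all $B\subseteq W$,
$$h^X(B,W)\ge(1+3\eta/4)\sqrt{2\ell}\,|B|-|h^G(B,W)|,\qquad a^Z(W)\ge2\alpha-|a^G(W)| .$$

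Condition on $(J,\omega)$. By (10), $h^G(B,W)$ has variance at most $2p|B|/\eta$. The probability that $|h^G(B,W)|>\frac\eta4\sqrt{2\ell}\,|B|$ for some $B\subseteq W$ with $|B|\ge yn$ is thus at most $2^{n+1}e^{-\eta^3yL/(32p)}$. The probability that $|a^G(W)|>\alpha$ is at most $2e^{-\alpha^2L/4}$. Outside these events, $W$ is a weak core of $X$ and $a^Z(W)\ge\alpha$.

Let $\chi^X$ be the coloring of Lemma 5 for the weak cores of $X$. Let $\mathcal G_j$ be the set of triples $(\omega,X,Z)$ for which there are a configuration $S$ and a part $W\subseteq S$ such that:

- $f(\tau X+\sigma Z,\omega)$ $\gamma$-finds $S$, and $\chi^X(S)=j$;
- $W$ is a weak core of $X$, and $a^Z(W)\ge\alpha$.

We have shown that some color $j$, fixed from now on, satisfies
$$\pi:=\mathbb P(\mathcal G_j)\ge(P-e^{-c_1L})/R \tag{14}$$
for a constant $c_1>0$.

### E.2 Lower bound on the probability of a long path

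Let $Z_0,Z_1,\dots$ be a stationary Ornstein–Uhlenbeck chain, independent of $(\omega,X)$, with one-step correlation $1-\varepsilon/\sigma^2$. Then $Y_t=(\omega,X,Z_t)$ is a stationary reversible Markov chain. Consecutive tensors $J_t=\tau X+\sigma Z_t$ have correlation $1-\varepsilon$.

Let $\mathcal A_T$ be the event that $Y_t\in\mathcal G_j$ for $0\le t\le T$ and that $\|f(J_t,\omega)-f(J_{t-1},\omega)\|^2\le\gamma n$ for $1\le t\le T$.

The states $Y_0$ and $Y_1$ are conditionally i.i.d. given $\omega$, $X$ and the Ornstein–Uhlenbeck midpoint $Z_{1/2}$. By Jensen's inequality, both lie in $\mathcal G_j$ with probability at least $\pi^2$. Markov's inequality then gives
$$\mathbb P(\mathcal A_1)\ge\pi^2-I_f(\varepsilon)/\gamma . \tag{15}$$

We amplify this along the chain in the manner of [13]. Given $Y_T$, the two halves of a path of length $2T$ are independent. By reversibility they have the same law when read from the midpoint, and the conditions defining $\mathcal A_T$ are invariant under time reversal. So
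$$\mathbb P(\mathcal A_{2T})=\mathbb E\big[\mathbb P(\mathcal A_T\mid Y_0)^2\big]\ge\mathbb P(\mathcal A_T)^2 .$$
For every power of two $T$, it follows that
$$\mathbb P(\mathcal A_T)\ge\mathbb P(\mathcal A_1)^T. \tag{16}$$

### E.3 Upper bound on the same probability

Let $T$ be the least power of two with $T\ge(\sigma^2/\varepsilon)\log(6/\alpha)$. Then $T\le2\log(6/\alpha)/\varepsilon$, and
$$Z_T=\lambda Z_0+\sqrt{1-\lambda^2}\,Z',\qquad\lambda=(1-\varepsilon/\sigma^2)^T\le\alpha/6,$$
where $Z'$ is standard Gaussian and independent of $Y_0$.

Except with probability $2e^{-L}$, Proposition 4 holds for $X$ and (3) holds for $Z_0$. Both events depend only on $Y_0$; assume that they hold. Whenever $Y_t\in\mathcal G_j$, choose witnesses $(S_t,W_t)$ as a fixed function of $Y_t$. Choose also, as a function of $Y_0$, a set $U\supseteq S_0$ that is closed for $X$ and has at most $Mn$ sites.

On $\mathcal A_T$, the triangle inequality gives $\|\mathbf 1_{S_t}-\mathbf 1_{S_{t-1}}\|^2\le9\gamma n$. Hence $|S_t\setminus S_{t-1}|\le9\gamma n/2\le\delta n$. All the $S_t$ have color $j$, so Lemma 5 gives $|W_T\setminus U|<yn$. Moreover, $a^{Z_T}(W_T)\ge\alpha$ and $\lambda|a^{Z_0}(W_T)|\le\alpha/2$, so $a^{Z'}(W_T)\ge\alpha/2$.

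Given $Y_0$, at most $2^{Mn}e^{yL+n}$ parts $W$ satisfy $|W\setminus U|<yn$, by (2). Each has $a^{Z'}(W)\ge\alpha/2$ with probability at most $e^{-\alpha^2L/16}$. Since $y\le\alpha^2/32$,
$$\mathbb P(\mathcal A_T)\le2e^{-L}+e^{-\alpha^2L/32+O(n)}\le e^{-\alpha^2L/40}. \tag{17}$$

By (16) and (17), $\mathbb P(\mathcal A_1)\le e^{-\alpha^2L/(40T)}\le e^{-2c_2\varepsilon L}$ for a constant $c_2>0$. Inserting this into (15) and (14),
$$P\le R\sqrt{I_f(\varepsilon)/\gamma}+Re^{-c_2\varepsilon L}+e^{-c_1L}.$$
This is (8). ∎

## F Optimality of the degree

Let $\beta=2/(2-a)$ and $\mu_J(S)\propto e^{\beta La(S)}$. Theorem 1 gives $\max_Sa(S)\to2$ in probability. So w.h.p.
$$\mu_J(\Omega\setminus\Omega_a)\le e^{L+n}e^{-\beta L(2-a-o(1))}\to0 .$$

We sample from $\mu_J$ by correlated sampling [21]. The seed is an i.i.d. sequence of uniform pairs $(S_j,u_j)\in\Omega\times[0,1]$, and the output is the first $S_j$ with $u_j\le\mu_J(S_j)$. Call this algorithm $F$. For two laws at total variation distance $d$, the first pair accepted by either is accepted by both with probability $(1-d)/(1+d)$. The outputs thus differ with probability at most $2d$.

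Regard $\sqrt{\mu_J}$ as a vector indexed by $\Omega$. Differentiating in $J$,
$$\|\nabla\sqrt{\mu_J}\|^2=\frac{\beta^2L}{2V}\sum_e\operatorname{Var}_{\mu_J}(\mathbf 1_{e\subseteq S})\le\frac{\beta^2L}{2}.$$
The Hermite expansion and $1-(1-\varepsilon)^j\le\varepsilon j$ give
$$\mathbb E\|\sqrt{\mu_J}-\sqrt{\mu_{J^\varepsilon}}\|^2\le2\varepsilon\,\mathbb E\|\nabla\sqrt{\mu_J}\|^2\le\beta^2\varepsilon L .$$
Since $d\le\|\sqrt{\mu_J}-\sqrt{\mu_{J^\varepsilon}}\|$, we get $I_F(\varepsilon)\le4\beta\sqrt{\varepsilon L}$. For $\varepsilon=1/D$ this tends to zero. By (6) and Markov's inequality, the Hermite truncation of $F$ at degree $D$ proves Proposition 8. ∎
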